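\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Approximating Matrix $p$-norms: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[2]{\lVert #1\rVert_{#2}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ptop}{p \mapsto p}
\newcommand{\qtop}{q \mapsto p}
\newcommand{\xopt}{x^*}
\newcommand{\Wgood}{W_{\mathrm{good}}}
\newcommand{\Wbad}{W_{\mathrm{bad}}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
For $p,q\ge 1$, the $\qtop$ norm of a matrix $A$ is
\[ \norm{A}{\qtop} = \max_{x \neq 0} \frac{\norm{Ax}{p}}{\norm{x}{q}}. \]
Bhaskara and Vijayaraghavan proved that for $2<p\le q$ and for $p\le q<2$,
approximating it within any constant is NP-hard, and approximating it within
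$2^{(\log n)^{1-\eps}}$ in polynomial time would put NP in quasi-polynomial
time.

We give a short proof of this theorem by a deterministic reduction from gap
3SAT. Each clause is represented by an $8\times 8$ Hadamard matrix with one row
set to zero, and soundness comes from Parseval's identity. Apart from the PCP
theorem, only textbook inequalities are used.

We also give a half-page proof of their companion result, that Boyd's iteration
approximates the norm of a non-negative matrix in polynomial time when
$p\le q$.
\end{abstract}

\section{Introduction}
This paper is about the complexity of approximating the quantity
\[ \norm{A}{\qtop} = \max_{\norm{x}{q}=1} \norm{Ax}{p},
\qquad \text{where } \norm{x}{p} = \Big(\sum_i |x_i|^p\Big)^{1/p}, \]
for a given real matrix $A$ and fixed exponents $1\le p\le q\le\infty$. Familiar
special cases are the top singular value ($p=q=2$) and the Grothendieck problem
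($p=1$, $q=\infty$). Bhaskara and Vijayaraghavan~\cite{BV} showed that the
difficulty of the problem depends on two things: whether $2$ lies between $p$
and $q$, and whether $A$ may have negative entries. Our purpose is to derive
their results with much less work.

\paragraph{Known algorithms.}
The problem is easy for $p=q\in\{1,2,\infty\}$, and semidefinite programming
gives a constant factor whenever $p\le 2\le q$~\cite{Nes}. For non-negative
matrices, Boyd~\cite{Boyd} proposed a nonlinear power iteration, whose running
time was bounded in~\cite{BV}. Steinberg~\cite{Ste} observed that in this case
a change of variables turns the problem into a concave maximization.

\paragraph{Known hardness.}
Computing the norm to arbitrary precision is NP-hard for $p<q$~\cite{Ste} and
for $p=q\notin\{1,2,\infty\}$~\cite{HO}. Hardness within almost polynomial
factors for $2\notin[p,q]$ is due to~\cite{BV}. Bhattiprolu, Ghosh, Guruswami,
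Lee and Tulsiani~\cite{BGGLT} later found a second proof, with a randomized
reduction, as a by-product of their results on other ranges of $p,q$.

\subsection{Our Results}
Both theorems below are from~\cite{BV}. Our contribution is the proofs.

\paragraph{Non-negative matrices.}
We count arithmetic operations and real powers at unit cost.

\begin{theorem}\label{thm:algo}
Let $1<p\le q<\infty$ and $0<\delta<1$, and let $A$ be an $m\times n$ matrix
with entries in $[1/N,1]$. After $\lceil Nn\ln(1/\delta)\rceil$ steps, Boyd's
iteration reaches a vector $x$ with $\norm{x}{q}=1$ and
$\norm{Ax}{p}\ge(1-\delta)\norm{A}{\qtop}$. Consequently, for all
$1\le p\le q\le\infty$, the $\qtop$ norm of any non-negative $m \times n$ matrix
can be approximated within $1+\delta$ in time $\mathrm{poly}(m,n,1/\delta)$.
\end{theorem}

\paragraph{Hardness of approximation.}
The main theorem concerns matrices with entries of both signs.

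\begin{theorem}[Main theorem]\label{thm:main}
Suppose that $2<p\le q\le\infty$ with $p<\infty$, or that $1\le p\le q<2$ with
$q>1$.
\begin{enumerate}
\item For every constant $\gamma>1$, approximating $\norm{A}{\qtop}$ within
$\gamma$ is NP-hard.
\item For every constant $\eps>0$, no polynomial time algorithm approximates the
$\qtop$ norm of $n\times n$ matrices within $O(2^{(\log n)^{1-\eps}})$, unless
$\mathsf{NP}\subseteq\mathsf{DTIME}(2^{\mathrm{polylog}(n)})$.
\end{enumerate}
\end{theorem}

The side conditions only remove the easy cases $p=q=\infty$ and $p=q=1$. The
case $q=\infty$ is the Longest Vector Problem of~\cite{BV}.

\medskip\noindent\emph{Techniques.}
We keep the outline of~\cite{BV}: obtain a small constant gap for the $\ptop$
norm, amplify it by tensoring, and use a $\pm1$ witness to pass to $q>p$. Most
of the work lies in the first step. There, \cite{BV} add a heavily weighted
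penalty to a MaxCut objective in order to push the variables towards $\pm1$.
A vector can gain in one term what it loses in the other, and the analysis has
to control this trade-off.

Our reduction has no such trade-off. Encode an assignment to the three variables
of a clause by the values of its eight monomials. The encodings are orthogonal,
and we take the seven satisfying ones as rows. For $p>2$, the vectors that this
block stretches the most are the multiples of its rows. So one inequality tests
both that a vector is close to a multiple of a $\pm1$ vector and that it
satisfies the clause. No clause can do better than it does under a satisfying
assignment, and it only remains to see that the clauses which do noticeably
worse carry a constant share of the weight.

\paragraph{Comparison with previous work.}
Table~\ref{table:compare} lists what each proof of hardness needs. The
derivation in~\cite{BGGLT} is brief once its ingredients are in place, but those
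ingredients are substantial. Our matrices are rational and depend on $p,q$ only
through the choice of tensor power.

\begin{table}[ht]
\centering\small
\caption{\textbf{Three proofs of hardness}}\label{table:compare}
\vspace{6pt}
\begin{tabular}{|l||p{2.5cm}|p{5.1cm}|p{3.9cm}|}
\hline
 & Starting point & Constant gap for $\ptop$ & Passing to $q>p$\\
\hline\hline
\cite{BV} & gap MaxCut on regular graphs &
penalty term, a stable form of Clarkson's inequality, a case analysis for each
edge, a lemma extending partial cuts &
column weights tracked through the tensor power, then rescaled\\
\hline
\cite{BGGLT} & smooth Label Cover &
long code test, Berry--Ess\'een theorem, Dvoretzky's theorem &
Schechtman's random embedding\\
\hline
Here & gap 3SAT & Parseval's identity & same matrix, H\"older's inequality\\
\hline
\end{tabular}
\end{table}

For Theorem~\ref{thm:algo}, the analysis in~\cite{BV} shows that the maximizer
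is an interior point, sandwiches the norm between two potentials, and follows
both through the iteration. We follow one number, the multiple of the maximizer
that fits under the current vector.

\subsection{Related work}
The parts of our reduction have all appeared elsewhere. The encoding by monomials
is the Hadamard code, as used in~\cite{ALMSS}. Sharing monomials between clauses,
and converting them to weights on local assignments, is as in the Sherali--Adams
relaxation~\cite{SA}. The empty monomial does the job of the reference
coordinate $x_0$ of~\cite{BV}. Extracting one large Fourier coefficient from
Parseval's identity is the key step in the analysis of linearity testing
in~\cite{BCHKS}. Local Fourier transforms are combined with a projection
enforcing consistency in~\cite{GRSW,BRS,BGGLT}. Finally, the gadgets
of~\cite{BV,HO} use the $2\times2$ Hadamard matrix to favor $\pm1$ vectors. The
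point here is that a slightly larger Hadamard matrix can check the constraint
as well.

Our proof of Theorem~\ref{thm:algo} adapts Doeblin's classical minorization
argument for Markov chains. Gautier, Hein and Tudisco~\cite{GHT} prove linear
convergence for more general norms using the Birkhoff--Hopf theorem. Algorithms
with better running times than the one in Theorem~\ref{thm:algo} are given by
Objois and Vladu~\cite{OV} and by Pirazzini and Spielman~\cite{PS}. We do not
revisit the application to oblivious routing in~\cite{BV}.

\subsection{Paper Outline}
Section~\ref{sec:notation} fixes notation. Theorem~\ref{thm:algo} is proved in
Section~\ref{sec:algo}. Section~\ref{sec:hard}, which does not depend on
Section~\ref{sec:algo}, proves the main theorem: it obtains a constant gap
(Section~\ref{sec:gap}) and then amplifies it for all $q\ge p$ at once
(Section~\ref{sec:tensor}).

\section{Notation and Basic Facts}\label{sec:notation}
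Inequalities between vectors, and powers of non-negative vectors, are taken
entrywise. We abbreviate $\norm{A}{\ptop}$ to $\norm{A}{p}$, and define $p'$ by
$1/p+1/p'=1$, with $1/\infty=0$. To approximate a number $v$ within $\gamma$ is
to output a number in $[v/\gamma,v]$. We use the standard comparison of norms
\begin{equation}\label{eq:compare}
\norm{x}{q}\le\norm{x}{p}\le n^{1/p-1/q}\norm{x}{q}
\qquad (x\in\rr^n,\ p\le q),
\end{equation}
and the duality
\begin{equation}\label{eq:dual}
\norm{A}{\qtop}=\max_{\norm{x}{q}=\norm{y}{p'}=1}y^TAx
=\norm{A^T}{p'\mapsto q'}.
\end{equation}

\section{The Iterative Algorithm}\label{sec:algo}

\subsection{Description}
Let $1<p\le q<\infty$, and let $A$ have entries in $[1/N,1]$. In this section a
\emph{unit vector} is an $x\ge0$ with $\norm{x}{q}=1$. Put
$G(x)=A^T(Ax)^{p-1}$. Boyd's iteration starts from any unit vector $x$, and
repeatedly replaces it by the unit vector
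\[ x^+=\Big(\frac{G(x)}{\norm{G(x)}{q'}}\Big)^{1/(q-1)}. \]

\subsection{Analysis}
Scaling $A$ does not affect the iterates, so assume that $\norm{A}{\qtop}=1$ and
that the entries lie in $[b,Nb]$ for some $b>0$. Since $|Ax|\le A|x|$, some unit
vector $\xopt$ has $\norm{A\xopt}{p}=1$. By~\eqref{eq:dual}, every unit vector
$x$ satisfies
\begin{equation}\label{eq:G}
\norm{G(x)}{q'}\le\norm{(Ax)^{p-1}}{p'}=\norm{Ax}{p}^{p-1}\le1.
\end{equation}
As $\langle\xopt,G(\xopt)\rangle=\norm{A\xopt}{p}^p=1$, H\"older's inequality is
tight for this pair of vectors. Hence $G(\xopt)=(\xopt)^{q-1}$.

\begin{lemma}\label{lem:step}
Let $x$ be a unit vector with $x\ge\mu\xopt$, where $0\le\mu\le1$. Then
$x^+\ge\nu\xopt$ for $\nu=\mu+\frac{1-\mu}{Nn}$.
\end{lemma}
\begin{proof}
The vector $h=x-\mu\xopt$ is non-negative, and
$\norm{h}{1}\ge\norm{h}{q}\ge1-\mu$. So every entry of $Ah$ is at least
$b(1-\mu)$, while every entry of $A\xopt$ is at most $Nbn$. Thus
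$Ax=\mu A\xopt+Ah\ge\nu A\xopt$. Using~\eqref{eq:G}, and then $\nu\le1$ and
$p\le q$, we get
\[ (x^+)^{q-1}\ge G(x)\ge\nu^{p-1}G(\xopt)\ge(\nu\xopt)^{q-1}. \qedhere \]
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:algo})]
We may begin with $\mu=0$, and each step multiplies $1-\mu$ by $1-\frac1{Nn}$.
After $\lceil Nn\ln(1/\delta)\rceil$ steps we have $x\ge(1-\delta)\xopt$, and so
$\norm{Ax}{p}\ge1-\delta$.

Now let $A\ne0$ be any non-negative matrix, scaled to have largest entry $1$, so
that $\norm{A}{\qtop}\ge1$. Take $N=mn/\delta$ and raise all entries below $1/N$
to $1/N$. This adds a non-negative matrix of norm at most $mn/N=\delta$. The
vector found for the new matrix therefore satisfies
$\norm{Ax}{p}\ge(1-2\delta)\norm{A}{\qtop}$, which suffices after rescaling
$\delta$. In the remaining cases $q=\infty$ and $p=1$, the norm equals
$\norm{A\mathbf 1}{p}$ and $\norm{A^T\mathbf 1}{q'}$ respectively.
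\end{proof}

\section{Inapproximability}\label{sec:hard}
Fix $2<p<\infty$. We start from the PCP theorem~\cite{AS,ALMSS} in its usual
form.
\begin{quote}
There is a constant $0<\eta<1$ for which the following cases are NP-hard to tell
apart, given a 3CNF formula with $m$ clauses, each on three distinct variables.\\
{\sc Yes} case: some assignment satisfies every clause.\\
{\sc No} case: every assignment violates at least $\eta m$ clauses.
\end{quote}

\subsection{A constant gap for $\norm{A}{\ptop}$}\label{sec:gap}

\begin{prop}\label{prop:gap}
There is a constant $\beta=\beta(p)\in(0,1)$, and a polynomial time map from
such formulas to rational $8m\times8m$ matrices $M$, with the following
properties.
\begin{quote}
{\sc Yes} case: some $z\in\{\pm1\}^{8m}$ has $\norm{Mz}{p}^p\ge m$.\\
{\sc No} case: $\norm{M}{p}^p\le(1-\beta)/8$.
\end{quote}
\end{prop}

\paragraph{The instance.}
Truth values are $\pm1$. We write $S\subseteq C$ if $S$ is one of the eight
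subsets of the variables of the clause $C$. For an assignment $a$, let
$a_S=\prod_{i\in S}a_i$, with $a_\emptyset=1$.

The columns of $M$ are indexed by pairs $(C,S)$ with $S\subseteq C$. The rows
are indexed by pairs $(C,a)$, where $a$ is an assignment to the variables of
$C$. Given $z\in\rr^{8m}$, let $x_S$ be the average of $z_{C,S}$ over all
clauses $C\supseteq S$, and define
\[ t_{C,a}=\frac18\sum_{S\subseteq C}a_Sx_S, \qquad
(Mz)_{C,a}=\begin{cases} t_{C,a}&\text{if $a$ satisfies $C$,}\\
0&\text{otherwise.}\end{cases} \]
Notice that all clauses share the number $x_\emptyset$.

\paragraph{Completeness.}
Let $\sigma$ satisfy the formula, and take $z_{C,S}=\sigma_S$. Then
$x_S=\sigma_S$. For each $C$, the restriction $a$ of $\sigma$ to $C$ has
$(Mz)_{C,a}=1$. Hence $\norm{Mz}{p}^p\ge m$.

\paragraph{Soundness.}
Take a {\sc No} instance and any $z\in\rr^{8m}$. Define $r_C\ge0$ and $W$ by
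\[ r_C^p=\frac18\sum_{S\subseteq C}|x_S|^p, \qquad W=\sum_C r_C^p. \]
Replacing numbers by their average cannot increase the sum of their absolute
$p$th powers, so $W\le\norm{z}{p}^p/8$. For each clause, the eight vectors
$(a_S)_{S\subseteq C}$ are orthogonal and have squared length $8$. Parseval's
identity and~\eqref{eq:compare} give
\begin{equation}\label{eq:parseval}
\sum_a t_{C,a}^2=\frac18\sum_{S\subseteq C}x_S^2\le r_C^2.
\end{equation}
In particular $|t_{C,a}|\le r_C$. Call $C$ \emph{good} if $|t_{C,a}|>0.99\,r_C$
for some $a$ that satisfies $C$, and \emph{bad} otherwise. Split
$W=\Wgood+\Wbad$ accordingly. Writing $|t|^p=|t|^{p-2}t^2$ and
using~\eqref{eq:parseval}, we obtain
\begin{equation}\label{eq:loss}
\norm{Mz}{p}^p\le\Wgood+0.99^{p-2}\,\Wbad .
\end{equation}
It remains to show that $\Wbad$ is a constant fraction of $W$. Consider the
assignment $\sigma_i=\sign(x_\emptyset x_{\{i\}})$, where $\sign(0)=1$.

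\begin{lemma}\label{lem:good}
If $C$ is good, then $\sigma$ satisfies $C$ and $r_C\le2|x_\emptyset|$.
\end{lemma}
\begin{proof}
Let $a$ satisfy $C$ and have $|t|>0.99\,r_C$, where $t=t_{C,a}$. The eight
numbers $a_Sx_S$ have mean $t$, so by~\eqref{eq:parseval},
\[ \sum_{S\subseteq C}(a_Sx_S-t)^2=\sum_{S\subseteq C}x_S^2-8t^2
\le8(1-0.99^2)\,r_C^2\le(0.4\,r_C)^2 . \]
Each of them therefore has the sign of $t$, and has absolute value greater than
$r_C/2$. Among them are $x_\emptyset$ and $a_ix_{\{i\}}$ for each variable $i$
of $C$. So $|x_\emptyset|>r_C/2$, and $\sigma$ agrees with $a$ on $C$.
\end{proof}

Since $\sigma$ violates at least $\eta m$ clauses, at least $\eta m$ clauses are
bad. Every clause has $r_C^p\ge|x_\emptyset|^p/8$ by definition, and every good
clause has $r_C^p\le2^p|x_\emptyset|^p$. Thus
\[ \Wgood\le2^pm\,|x_\emptyset|^p\le\frac{2^{p+3}}{\eta}\,\Wbad,
\qquad\text{and so}\qquad \Wbad\ge\frac{\eta}{2^{p+4}}\,W . \]
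Put $\beta=(1-0.99^{p-2})\,\eta/2^{p+4}$, which is positive because $p>2$.
By~\eqref{eq:loss},
\[ \norm{Mz}{p}^p\le(1-\beta)W\le\frac{1-\beta}{8}\,\norm{z}{p}^p . \]
This proves Proposition~\ref{prop:gap}. \qed

\subsection{Tensoring, and the case $q\ge p$}\label{sec:tensor}
The $\ptop$ norm is multiplicative under tensor products~\cite{BV}. We need only
the upper bound.

\begin{lemma}\label{lem:tensor}
For square matrices $A$ and $B$,
$\norm{A\otimes B}{p}\le\norm{A}{p}\norm{B}{p}$.
\end{lemma}
\begin{proof}
Write $A\otimes B=(A\otimes I)(I\otimes B)$. The second factor is block diagonal
with every block equal to $B$, so its norm is $\norm{B}{p}$. After permuting
coordinates, the same reasoning shows that the first has norm $\norm{A}{p}$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:main})]
By~\eqref{eq:dual}, transposition exchanges the two ranges of exponents, so
assume $2<p\le q\le\infty$ and $p<\infty$. With $M$ as in
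Proposition~\ref{prop:gap}, let $A=M^{\otimes k}$. This is an $n\times n$
matrix, where $n=(8m)^k$. Set $\tau=m^{k/p}n^{-1/q}$.

In the {\sc Yes} case, the vector $z^{\otimes k}$ has entries $\pm1$, and it
shows that
\[ \norm{A}{\qtop}\ge\norm{Mz}{p}^k\,/\,n^{1/q}\ge\tau. \]
In the {\sc No} case, \eqref{eq:compare} and Lemma~\ref{lem:tensor} give
\[ \norm{A}{\qtop}\le n^{1/p-1/q}\norm{M}{p}^k
\le n^{1/p-1/q}\Big(\frac{1-\beta}{8}\Big)^{k/p}=(1-\beta)^{k/p}\,\tau. \]
The two cases are thus separated by a factor
$(1-\beta)^{-k/p}=2^{\Omega(k)}$.\footnote{The exponents need not be rational,
or even computable. The threshold $\tau$ is the $\qtop$ norm of the $n\times n$
matrix that has $m^k$ rows equal to $(1/n,\dots,1/n)$ and all other rows zero. A
factor $\gamma$ algorithm can be run on this matrix as well as on $A$, and
comparing the two outputs separates the cases once the gap exceeds $\gamma^2$.}

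For part 1, take $k$ to be a large enough constant. Then $A$ is built in
polynomial time.

For part 2, we may assume $\eps<1$. Fix an integer $c\ge1/\eps$ and take
$k=\lceil\log(8m)\rceil^c$. Then $\log n=k\log(8m)\le k^{1+\eps}$, so
$(\log n)^{1-\eps}\le k^{1-\eps^2}=o(k)$. An approximation within
$O(2^{(\log n)^{1-\eps}})=2^{o(k)}$ therefore separates the two cases for large
$m$. Building $A$ and running a polynomial time algorithm on it takes time
$\mathrm{poly}(n)=2^{\mathrm{polylog}(m)}$.
\end{proof}

\end{document}
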